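# A short proof of the Caffarelli–Patrizi–Quitalo theorem on long-range segregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli, Patrizi and Quitalo proved that strongly competing populations with interaction range one converge to Lipschitz functions that are harmonic where positive and are separated by a gap of width exactly one. They also found the free boundary condition across the gap. We give a short proof of these results, under weaker hypotheses, by passing to the limit before proving any regularity. We also show by an example that their additional planar statement on the equality of angles is false as stated.

## 1. The theorem

Let $\rho$ be a norm on $\mathbb R^n$ whose open unit ball $\mathcal B$ has $C^2$ boundary. Write $\mathcal B(x)=x+\mathcal B$, and let $d$ be the $\rho$-distance. The symbols $\operatorname{dist}$ and $B_r(x)$ are Euclidean. We use the smoothness of $\mathcal B$ only through the following consequence.

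**(R)** There is $r_0>0$ such that, for each $r\le r_0$, the set $\overline{\mathcal B}$ is a union of closed Euclidean balls of radius $r$.

Let $\Omega$ be a bounded Lipschitz domain and $D=\overline\Omega+\overline{\mathcal B}$. Let $f_1,\dots,f_K:D\setminus\Omega\to[0,M]$ be continuous, with $d(\operatorname{supp}f_i,\operatorname{supp}f_j)\ge1$ for $i\ne j$. The system is
$$
\Delta u_i^\varepsilon=\varepsilon^{-2}u_i^\varepsilon\sum_{j\ne i}H(u_j^\varepsilon)\ \text{ in }\Omega,\qquad u_i^\varepsilon=f_i\ \text{ on }D\setminus\Omega, \tag{1}
$$
where $H$ has one of the forms
$$
\textbf{(I)}\quad H(w)=k*w^p,\ \ 1\le p<\infty,\qquad\qquad \textbf{(S)}\quad H(w)(x)=\sup_{\mathcal B(x)}w .
$$
The kernel $k$ is even, integrable, positive on $\mathcal B$ and zero elsewhere. In [CPQ], $k=\varphi(\rho)\mathbf 1_{\mathcal B}$.

Solutions are nonnegative and continuous on $D$, and we extend them by zero outside $D$. The right side of (1) is continuous, so viscosity and distributional solutions are the same [I].

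**Theorem 1.**

**(a) Existence.** For each $\varepsilon>0$, (1) has a solution. If $f_i\not\equiv0$ on $\partial\Omega$, then $u_i^\varepsilon>0$ in $\Omega$.

**(b) The limit.** Every sequence of solutions with $\varepsilon\to0$ has a subsequence converging locally uniformly in $\Omega$. Let $(u_1,\dots,u_K)$ be any such limit, extended by the boundary data, and put
$$
S_i=\Omega\cap\{u_i>0\},\qquad \Gamma_i=\Omega\cap\partial S_i,\qquad F_i=\overline{\{u_i>0\}}=\overline{S_i}\cup\operatorname{supp}f_i .
$$
Then $u_i$ is locally Lipschitz in $\Omega$ and harmonic in $S_i$. It vanishes on $\{x\in\Omega: d(x,F_j)\le1\}$ for each $j\ne i$.

**(c) Exterior balls.** Each $x\in\Gamma_i$ lies on the boundary of a ball $\mathcal B(y)$ disjoint from $F_i$. All the $u_j$ vanish on $\mathcal B(x)\cap\mathcal B(y)$.

**(d) Perimeter.** $\mathcal H^{n-1}(\partial S_i)<\infty$, and $S_i$ has finite perimeter.

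**(e) Exact distance.** Assume (S), or (I) with $p=1$. For each $x_0\in\Gamma_i$ there is $j\ne i$ with $\overline{\mathcal B(x_0)}\cap\partial\{u_j>0\}\ne\emptyset$.

**(f) Free boundary condition.** Assume (I) with $p=1$ and $\rho$ Euclidean. Let $i\ne j$, $x_0\in\Gamma_i$, $y_0\in\Gamma_j$ and $|x_0-y_0|=1$. Suppose $\Gamma_i$ is $C^2$ near $x_0$, with outer normal $\nu$. Let $\varkappa_1,\dots,\varkappa_{n-1}$ be its principal curvatures at $x_0$, that is, the eigenvalues of $-d\nu$.

Then all $\varkappa_l<1$, and $\Gamma_j$ is $C^2$ near $y_0$. Its curvatures at $y_0$ with respect to the inner normal are $\varkappa_l'=\varkappa_l/(1-\varkappa_l)$, and
$$
\frac{|\nabla u_i(x_0)|}{|\nabla u_j(y_0)|}=\prod_{l=1}^{n-1}(1-\varkappa_l)=\prod_{\varkappa_l\ne0}\frac{\varkappa_l}{\varkappa_l'} .
$$
The gradients are taken from inside $S_i$ and $S_j$, and an empty product equals $1$.

## 2. Previous work and what is new

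Parts (a)–(f) contain, in order, Theorem 4.1, Corollaries 5.6, 6.2 and 6.5, and Theorems 7.1 and 9.2 of [CPQ]. These are all of its main results that are not restricted to the plane.

The proof in [CPQ] works at fixed $\varepsilon$. It shows that $u_i^\varepsilon(y)=\sigma$ forces quantitative decay of the other species in a ball of radius $1+c\sigma$. It then derives gradient bounds for the truncations $(u_i^\varepsilon-\varepsilon^\theta)^+$. The extension to the Pucci operator in [CPT] follows the same scheme, and the recent papers [CT] and [C] quote the results of [CPQ]. For minimizers of a variational problem related to $p=2$, Soave, Tavares, Terracini and Zilio [STTZ] argue directly on the limit. They obtain harmonicity and exact distance from minimality, which is not available here.

The present proof makes four simplifications.

1. **No uniform continuity estimate is needed.** We take an $L^1$ limit of subharmonic functions and use decay only at distance strictly less than one. This removes Lemmas 5.1, 5.3 and 5.5 and Corollary 5.4 of [CPQ] in favour of one qualitative lemma. The same argument gives (b) and (c) together.
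2. **Finite perimeter follows from the exterior balls**, by the classical decomposition into Lipschitz graphs. The Laplacian of the distance function is not used.
3. **The supremum case of (e) follows from one inequality**, namely $\Delta u_i^\varepsilon\le\Delta\sum_{j\ne i}H(u_j^\varepsilon)$. It replaces the interior tangent balls, growth estimates and radial envelopes of [CPQ].
4. **Part (f) reuses the mass inequality from (e).** No boundary layer decomposition is needed.

The proof does not need Hölder continuity of the data, the density condition on their supports, the polynomial lower bound on $\varphi$, or uniform convexity of $\rho$. In (f), $K$ and $k$ are arbitrary, and $\varkappa_l<1$ is a conclusion instead of a hypothesis.

Several ingredients are borrowed, and are proved again below. The $\cosh$ barrier and the Fubini inequality (5) come from [CPQ]. The set $G_i$ appears in [CPQ, Lemma 6.1] and in [STTZ], where Lipschitz continuity is also deduced from exterior balls.

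The planar results of [CPQ, §8] are not reproved. Section 7 gives a counterexample to the central one, Theorem 8.10. The proof of Theorem 1 occupies Sections 3–6 and does not depend on that example.

## 3. Preliminaries and existence

We use the standard linear theory in [GT]: maximum principles, Hopf's lemma, and interior and boundary estimates for Poisson's equation. In particular, $|\nabla v(x)|\le nv(x)/t$ if $v\ge0$ is harmonic in $B_t(x)$.

We also use Kato's inequality. For locally bounded functions, in the sense of distributions,
$$
\Delta v\ge g,\quad \Delta w\ge h\quad\Longrightarrow\quad\Delta\max(v,w)\ge g\mathbf 1_{\{v>w\}}+h\mathbf 1_{\{v\le w\}} .
$$

A solution of (1) is subharmonic in $\Omega$, so $0\le u_j^\varepsilon\le M$. Let
$$U_j=\mathbb R^n\setminus\operatorname{supp}f_j\supset\Omega .$$
For $\delta>0$, the function $(u_j^\varepsilon-\delta)^+$ vanishes near each point of $U_j\setminus\Omega$. Applying Kato's inequality in $\Omega$ and letting $\delta\to0$ gives
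$$
\mu_j^\varepsilon:=\Delta u_j^\varepsilon\ \ge\ \varepsilon^{-2}u_j^\varepsilon H(u_i^\varepsilon)\ \ge\ 0\qquad\text{in all of }U_j,\quad i\ne j. \tag{2}
$$

**Proof of (a).** As in [CPQ], we use Schauder's theorem. Let $g_i$ be the harmonic extension of $f_i|_{\partial\Omega}$. The Green operator $\mathcal G:L^\infty(\Omega)\to C_0(\Omega)$ is compact, by the global Hölder estimate [GT, Theorem 8.29].

For bounded $c\ge0$, the Fredholm alternative and the maximum principle show that $v\mapsto v+\mathcal G(cv)$ is invertible on $C(\overline\Omega)$. So the problem $\Delta v=cv$, $v|_{\partial\Omega}=f_i$ has a unique solution $v=g_i-\mathcal G(cv)$. It depends continuously on $c$, and $0\le v\le M$.

Let $X$ be the closed convex set of $w\in C(D;[0,M]^K)$ with the prescribed values off $\Omega$. Solving with $c_i=\varepsilon^{-2}\sum_{j\ne i}H(w_j)$ defines a continuous map $X\to X$ with relatively compact image. A fixed point solves (1). Positivity follows from the strong maximum principle. ∎

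## 4. The limit: proof of (b), (c) and (d)

Uniformly bounded subharmonic functions are bounded in $H^1_{\rm loc}$, by Caccioppoli's inequality. So along a subsequence $u_i^\varepsilon\to u_i$ in $L^1(\mathbb R^n)$. The nonnegative measures $\mu_i^\varepsilon$ then converge weakly in $U_i$ to $\mu_i=\Delta u_i$.

In $\Omega$ we take the upper semicontinuous subharmonic representative of $u_i$, and we define $S_i$ and $F_i$ as in the theorem. An open set that meets $F_i$ meets $\{u_i>0\}$ in positive measure. In $\Omega$ this is the mean value inequality. Outside $\Omega$ it holds because $f_i$ is continuous and $D\setminus\Omega$ is the closure of its interior.

Put $N_i=F_i+\mathcal B=\{d(\cdot,F_i)<1\}$.

**Lemma 2.** For $j\ne i$ we have $d(F_i,F_j)\ge1$, and $\varepsilon^{-2}u_j^\varepsilon\to0$ locally uniformly in $N_i$.

*Proof.* Let $y\in N_i\cap U_j$. Since $\mathcal B(y)$ meets $F_i$, the continuous function $k*u_i^p$ is positive at $y$. It is the uniform limit of $k*(u_i^\varepsilon)^p$. In case (S) the same reasoning applies to the lower bound $H(w)\ge|\mathcal B|^{-1}\mathbf 1_{\mathcal B}*w$.

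So there are $c>0$ and a cube $Q=y+(-r,r)^n\Subset U_j$ on which $H(u_i^\varepsilon)\ge c^2$ for all small $\varepsilon$. By (2), $\Delta u_j^\varepsilon\ge(c/\varepsilon)^2u_j^\varepsilon$ in $Q$. The comparison principle gives
$$
u_j^\varepsilon(x)\le M\sum_{l=1}^n\frac{\cosh\big(c(x_l-y_l)/\varepsilon\big)}{\cosh(cr/\varepsilon)}\qquad\text{in }Q,
$$
which is exponentially small near $y$. This proves the decay in $N_i\cap U_j$.

In particular $d(F_i,S_j)\ge1$, and by symmetry $d(S_i,F_j)\ge1$. Together with the hypothesis on the data, this gives $d(F_i,F_j)\ge1$. Hence $N_i\subset U_j$, and the decay holds in all of $N_i$. ∎

Now consider the open set
$$
G_i=\{x\in\Omega:\ \overline{\mathcal B(x)}\subset N_i\}.
$$

**Inside $G_i$.** By Lemma 2 and (1), $\Delta u_i^\varepsilon\to0$ locally uniformly in $G_i$. So $u_i$ is harmonic in $G_i$. By interior estimates, the convergence is locally uniform there.

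**Outside $G_i$.** Let $z\in\Omega\setminus G_i$. Choose $y\in\overline{\mathcal B(z)}\setminus N_i$. Then
$$
z\in\overline{\mathcal B(y)},\qquad \mathcal B(y)\cap F_i=\emptyset. \tag{3}
$$
Let $r\le r_0$ satisfy $\overline{B_{3r}(z)}\subset\Omega$. By (R), there is a point $q$ with $|z-q|\le r$ and $u_i=0$ in $B_r(q)$. For $0<s<r$, the subharmonic function $u_i$ lies below the superharmonic function
$$
M\,\frac{s^{-n}-|x-q|^{-n}}{s^{-n}-(2r)^{-n}}
$$
on the boundary of the annulus $s<|x-q|<2r$, and hence inside it. Letting $s\uparrow r$ gives $u_i(x)\le 2nM(|x-q|-r)^+/r$ in $B_{2r}(q)$. Therefore
$$
u_i(x)\le\frac{2nM}{r}\,|x-z|\qquad\text{for }x\in B_r(z). \tag{4}
$$
Thus $u_i$ is continuous in $\Omega$ and vanishes on $\Omega\setminus G_i$.

**Proof of (b).** Since $S_i\subset G_i$, the function $u_i$ is harmonic in $S_i$. If $x\in\Omega$ and $d(x,F_j)\le1$, then $\overline{\mathcal B(x)}$ meets $F_j$, which is disjoint from $N_i$. So $x\notin G_i$ and $u_i(x)=0$.

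For $x\in G_i$, let $r=\min\{r_0,\frac14\operatorname{dist}(x,\partial\Omega)\}$ and $t=\operatorname{dist}(x,\partial G_i)$. Then $u_i(x)\le2nMt/r$. This follows from (4) if $t<r$, and from $u_i\le M$ otherwise. Hence
$$
|\nabla u_i(x)|\le n\,u_i(x)/t\le 2n^2M/r .
$$
As $u_i$ is continuous and vanishes on $\Omega\setminus G_i$, it is locally Lipschitz in $\Omega$.

It remains to upgrade the convergence. Fix a compact set $E\subset\Omega$ and $\delta>0$. For a small fixed $t$, uniformly in $x\in E$,
$$
u_i^\varepsilon(x)\le\frac1{|B_t|}\int_{B_t(x)}u_i^\varepsilon\le u_i(x)+\delta+o(1).
$$
So $|u_i^\varepsilon-u_i|\le2\delta+o(1)$ on $E\cap\{u_i<\delta\}$. The rest of $E$ is a compact subset of $G_i$, where the convergence is already uniform. ∎

**Proof of (c).** By the strong minimum principle, $u_i$ is not harmonic near any point $x\in\Gamma_i$. So $x\notin G_i$, and (3) applies with $z=x$. Since $x\in F_i$, it lies on $\partial\mathcal B(y)$. The other species vanish on $\mathcal B(x)$ by Lemma 2. ∎

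**Proof of (d).** By (c) and (R), each $x\in\Gamma_i$ has a unit vector $\nu_x$ with $B_{r_0}(x+r_0\nu_x)\cap\Gamma_i=\emptyset$. That is,
$$
(x'-x)\cdot\nu_x\le|x'-x|^2/(2r_0)\qquad\text{for all }x'\in\Gamma_i .
$$
Split $\Gamma_i$ into finitely many pieces of diameter at most $r_0/2$, on each of which $\nu_x$ stays within $1/4$ of a fixed unit vector $e$. Any two points of a piece satisfy $|(x'-x)\cdot e|\le\frac12|x'-x|$. So each piece is a Lipschitz graph over a bounded subset of $e^\perp$.

Thus $\mathcal H^{n-1}(\partial S_i)\le\mathcal H^{n-1}(\Gamma_i)+\mathcal H^{n-1}(\partial\Omega)<\infty$. An open set whose boundary has finite $\mathcal H^{n-1}$ measure has finite perimeter [AFP, Proposition 3.62]. ∎

## 5. Exact distance: proof of (e)

Suppose that $d(x_0,F_j)>1$ for all $j\ne i$. Choose a ball $A\Subset\Omega$ centred at $x_0$ such that $\overline A+\overline{\mathcal B}$ misses these sets $F_j$.

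Outside $F_j$, the functions $u_j^\varepsilon$ are subharmonic by (2) and tend to zero in $L^1$. Hence
$$
u_j^\varepsilon\to0\ \text{ uniformly on }A+\mathcal B,\qquad \mu_j^\varepsilon(A+\mathcal B)\to0 .
$$
We show that $u_i$ is harmonic in $A$. This contradicts the strong minimum principle at $x_0$.

**Case (I), $p=1$.** By (1), Fubini's theorem, the evenness of $k$, and (2),
$$
\begin{aligned}
\mu_i^\varepsilon(A)&=\varepsilon^{-2}\sum_{j\ne i}\int_A\int_{A+\mathcal B}u_i^\varepsilon(x)\,k(x-y)\,u_j^\varepsilon(y)\,dy\,dx\\
&\le\varepsilon^{-2}\sum_{j\ne i}\int_{A+\mathcal B}u_j^\varepsilon H(u_i^\varepsilon)\ \le\ \sum_{j\ne i}\mu_j^\varepsilon(A+\mathcal B).
\end{aligned}\tag{5}
$$
The right side tends to zero, so $\Delta u_i=0$ in $A$.

**Case (S).** For $z\in\mathcal B$ we have $H(u_i^\varepsilon)(x+z)\ge u_i^\varepsilon(x)$. By (2), every translate $w=u_j^\varepsilon(\cdot+z)$ therefore satisfies the same linear inequality
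$$
\Delta w\ge\varepsilon^{-2}u_i^\varepsilon\,w\qquad\text{in }A .
$$
So does their supremum $H(u_j^\varepsilon)$, by Kato's inequality and monotone convergence along a countable dense set of $z$. Summing over $j$, the function $V^\varepsilon=\sum_{j\ne i}H(u_j^\varepsilon)$ satisfies
$$
\Delta V^\varepsilon\ge\varepsilon^{-2}u_i^\varepsilon V^\varepsilon=\Delta u_i^\varepsilon\ge0\qquad\text{in }A.
$$
Since $V^\varepsilon\to0$ uniformly on $A$, again $\Delta u_i=0$ in $A$.

Hence $\overline{\mathcal B(x_0)}$ contains a point of some $F_j$ with $j\ne i$. Since $u_j=0$ in $\mathcal B(x_0)$, that point belongs to $\partial\{u_j>0\}$. ∎

## 6. The free boundary condition: proof of (f)

The computation (5) is valid for every open $A\subset\Omega$ such that $A+\mathcal B\subset U_m$ for all $m\ne i$. Apply it to the $\delta$-neighbourhood of a compact set, let $\varepsilon\to0$, and then let $\delta\to0$. This gives
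$$
\mu_i(A)\le\sum_{m\ne i}\mu_m(A+\overline{\mathcal B}) \tag{6}
$$
for every compact $A\subset\Omega$ such that $A+\overline{\mathcal B}\subset U_m$ for all $m\ne i$.

A *partner* of $x\in F_i$ is a point of $\bigcup_{m\ne i}F_m$ at distance one from $x$. By (e), every free boundary point has a partner. By (b), a partner in $F_m\cap\Omega$ lies in $\Gamma_m$.

**Step 1: one inequality.** By (c), near $x_0$ the set $S_i$ lies on exactly one side of $\Gamma_i$. The unit ball about a partner of $x\in\Gamma_i$ is an exterior tangent ball at $x$. So for $x$ near $x_0$ the only partner is
$$
\Phi(x)=x+\nu(x).
$$
This point is close to $y_0=\Phi(x_0)$, so it lies in $\Gamma_j$. Since $\mu_m$ is carried by $F_m$, (6) gives
$$
\mu_i(A)\le\mu_j(\Phi(A))\qquad\text{for compact }A\subset\Gamma_i\text{ near }x_0. \tag{7}
$$
Near $x_0$, the function $u_i$ is $C^1$ up to $\Gamma_i$, and $\mu_i=|\nabla u_i|\,\mathcal H^{n-1}|_{\Gamma_i}$. The density is positive by Hopf's lemma. With $A_t=\Gamma_i\cap\overline{B_t(x_0)}$ and $t$ small, we obtain
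$$
\mu_j(\Phi(A_t))\ge ct^{n-1}. \tag{8}
$$

**Step 2: $\Gamma_j$ is the parallel surface.** Let $y\in\Gamma_j$ be near $y_0$. Testing $\Delta u_j$ against a cutoff function and using the Lipschitz bound gives
$$
\mu_j\big(\overline{B_t(y)}\big)\le Ct^{-2}\int_{B_{2t}(y)}u_j\le Ct^{-1}\,|S_j\cap B_{2t}(y)|. \tag{9}
$$
In particular $\mu_j\le C\mathcal H^{n-1}$ on $\Gamma_j$ near $y_0$. By (8) and the area formula, the Jacobian $J$ of $\Phi$ satisfies $\int_{A_t}J\ge ct^{n-1}$. So $J(x_0)=\prod_l|1-\varkappa_l|$ is nonzero. The exterior ball gives $\varkappa_l\le1$, hence $\varkappa_l<1$.

Thus $\Phi$ maps a neighbourhood of $x_0$ in $\Gamma_i$ diffeomorphically onto a hypersurface $\Sigma\subset\Gamma_j$. Its normal $\nu\circ\Phi^{-1}$ is $C^1$. So $\Sigma$ is $C^2$, with curvatures $\varkappa_l/(1-\varkappa_l)$ at $y_0$.

A partner of $y_0$ lies on the normal line of $\Sigma$, so it is $x_0$ or $2y_0-x_0$. If the second point were a partner, $S_j$ would avoid two unit balls tangent to each other at $y_0$. Then $|S_j\cap B_t(y_0)|=O(t^{n+1})$. Since $\Phi(A_t)\subset B_{Ct}(y_0)$, (9) would give $\mu_j(\Phi(A_t))=O(t^n)$, contrary to (8).

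So $x_0$ is the only partner of $y_0$. By compactness, any partner $x$ of a point $y\in\Gamma_j$ near $y_0$ is close to $x_0$, and then $y=\Phi(x)$. Hence $\Gamma_j=\Sigma$ near $y_0$.

**Step 3: equality.** Step 1 now applies at $y_0$, with $\Phi^{-1}$ in place of $\Phi$. So (7) is an equality, which means
$$
\int_{A_t}|\nabla u_i|\,d\mathcal H^{n-1}=\int_{A_t}\big(|\nabla u_j|\circ\Phi\big)\,J\,d\mathcal H^{n-1}.
$$
Divide by $\mathcal H^{n-1}(A_t)$ and let $t\to0$. This proves (f) and completes the proof of Theorem 1. ∎

## 7. The planar equality of angles fails

Let $n=K=2$, let $\rho$ be Euclidean, and let $H(w)(x)=\int_{B_1(x)}w$. In [CPQ], the angle $\theta(x)$ at $x\in\partial S_i$ is the opening of the cone
$$
\{v:\ v\cdot(y-x)\le0\ \text{ for all }y\in\overline{S_j}\text{ with }|y-x|=1\},\qquad j\ne i .
$$
Theorem 8.10 there asserts that $\theta(x)=\theta(y)$ whenever $x\in\Gamma_1$, $y\in\Gamma_2$ and $|x-y|=1$. Its proof uses, without justification, that partners move in a Lipschitz way near a corner (the bound $d_\rho(y_h,y_0)\le cr_h$).

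**Proposition 3.** There are data satisfying the hypotheses of [CPQ], a limit configuration, and points $x\in\Gamma_1$, $y\in\Gamma_2$ with $|x-y|=1$ and $\theta(x)\ne\theta(y)$.

*Proof.* Use coordinates $(s,t)$. Let $a=0.9$ and $b=0.5$, let $h>0$ be small, and put $\lambda=\pi/(2h)$. Take the thin cross
$$
\Omega=\big((-a,a)\times(-h,h)\big)\cup\big((-h,h)\times(-b,b)\big).
$$
Let $f_1=\big(1-(|s|-a)/h\big)\cos\lambda t$ on $\{a\le|s|\le a+h,\ |t|\le h\}$, and $f_1=0$ elsewhere. Define $f_2$ in the same way, with $(t,s,b)$ in place of $(s,t,a)$. These data are Lipschitz and are supported on rectangles. The two supports are more than one apart, because $\sqrt{a^2+b^2}>1.029$.

The fixed point argument of Section 3 can be run among functions even in $s$ and in $t$. Take a limit of such solutions.

**Step 1: location.** We have $(\pm a,0)\in F_1$ and $(0,\pm b)\in F_2$. So $d(F_1,F_2)\ge1$ forces
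$$
F_1\subset\{0.86\le|s|\le0.91,\ |t|\le h\},\qquad F_2\subset\{|s|\le h,\ 0.43\le|t|\le0.51\}.
$$
For small $h$, every segment from $F_1$ to $F_2$ therefore makes an angle between $25^\circ$ and $31^\circ$ with the horizontal.

**Step 2: both species enter $\Omega$.** We claim that $S_2$ contains a point with $|t|\le b-3h$. Suppose not. On $R=(-h,h)\times(b-4h,b)$ put
$$
\psi=\chi(t)\cos(\lambda s)\sinh\big(\lambda(b-t)\big).
$$
Here $0\le\chi\le1$ is smooth, equals $1$ for $t\ge b-3h$, and vanishes near $b-4h$. Since $u_2^\varepsilon\in H^1(\Omega)$ has bounded Laplacian, Green's formula gives
$$
\int_R\psi\,\Delta u_2^\varepsilon-\int_Ru_2^\varepsilon\,\Delta\psi=\lambda\int_{-h}^h\cos^2(\lambda s)\,ds=\frac\pi2 .
$$
The second integral tends to zero, because $\Delta\psi=0$ for $t\ge b-3h$. Also $0\le\psi\le\sinh2\pi$. Hence $\liminf_{\varepsilon\to0}\mu_2^\varepsilon(R)\ge\pi/(2\sinh2\pi)$.

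On the other hand, fix a cutoff $\zeta\ge0$, independent of $h$, that equals $1$ on $B_{1.01}((0,b))$ and is supported in $B_{1.02}((0,b))\subset U_1$. By (5),
$$
\mu_2^\varepsilon(R)\le\mu_1^\varepsilon(R+B_1)\le\int u_1^\varepsilon\,\Delta\zeta\le C|\Omega|\le Ch .
$$
For small $h$ this is a contradiction. In the same way, $S_1$ contains a point with $|s|\le a-3h$.

**Step 3: no partner lies in the support of the data.** Let $P=(s,t)\in F_1$. By symmetry assume $s,t\ge0$. By Step 2 and symmetry,
$$
1\le d(P,F_2)^2\le s^2+(b-3h-t)^2<(s-h)^2+(b-t)^2\le d(P,\operatorname{supp}f_2)^2 .
$$
The strict inequality holds because the difference is at least $(6b-2a)h-O(h^2)$. The same argument works with the species exchanged, since $6a>2b$. So every partner lies in $\overline{S_1}\cup\overline{S_2}$, either in $\Omega$ or on a long side of an arm.

**Step 4: an interior pair.** Move a point of $S_1$ vertically to the $s$-axis. By symmetry and Step 1, its distance from $F_2$ does not decrease, so it stays greater than one. By (e), the point never meets $\Gamma_1$. Thus the axis meets $S_1$. Since $0\notin F_1$, there is a point $x_0=(\alpha,0)\in\Gamma_1$ with $\alpha>0$. Likewise there is $y_0=(0,\beta)\in\Gamma_2$ with $\beta>0$.

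Choose a partner $y_1$ of $x_0$ and a partner $x_1$ of $y_0$. By symmetry we may take both in the closed first quadrant. We claim that at least one of them lies in $\Omega$. Otherwise $x_1=(\sigma,h)$ and $y_1=(h,\tau)$, and
$$
(\sigma-h)^2+(\tau-h)^2\ \ge\ 1=(\alpha-h)^2+\tau^2=\sigma^2+(\beta-h)^2 .
$$
This forces $\sigma>\alpha$ and $\tau>\beta$. We then get the contradiction
$$
0\le|x_1-y_1|^2+|x_0-y_0|^2-|x_0-y_1|^2-|x_1-y_0|^2=2h(\alpha+\beta-\sigma-\tau)<0 .
$$

**Step 5: the angles.** We use the directions found in Step 1. A point whose partners all lie in one arm has angle at least $174^\circ$. A point with partners in two opposite arms has angle in $[118^\circ,130^\circ]$ if it lies in $F_1$, and in $[50^\circ,62^\circ]$ if it lies in $F_2$.

By symmetry, both $x_0$ and $y_0$ have partners in two opposite arms. Hence $\theta(x_0)\ne\theta(y_1)$ and $\theta(x_1)\ne\theta(y_0)$. By Step 4, one of these two pairs lies in $\Gamma_1\times\Gamma_2$. ∎

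The proofs of Corollaries 8.11 and 8.12 and Theorem 8.18 of [CPQ] use Theorem 8.10. We make no claim about whether those statements are true.

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[CPQ] L. Caffarelli, S. Patrizi, V. Quitalo, *On a long range segregation model*, J. Eur. Math. Soc. 19 (2017), 3575–3628. Statements and numbering refer to arXiv:1505.05433.

[C] H. Chuah, *On two species long range segregation in an annular domain*, arXiv:2610.02141.

[CPT] H. Chuah, S. Patrizi, M. Torres, *A nonlinear model for long-range segregation*, La Matematica 5 (2026), article 20; arXiv:2509.11912.

[CT] H. Chuah, M. Torres, *The free boundary in a higher-dimensional long-range segregation model*, arXiv:2605.07043.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

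[I] H. Ishii, *On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions*, Funkcial. Ekvac. 38 (1995), 101–120.

[STTZ] N. Soave, H. Tavares, S. Terracini, A. Zilio, *Variational problems with long-range interaction*, Arch. Ration. Mech. Anal. 228 (2018), 743–772; arXiv:1701.05005.
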